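\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frake}{\mathfrak e}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bs}{\backslash}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\new}{\mathrm{new}}
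\newcommand{\prim}{\mathrm{prim}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Newforms for the Weil representation]{Newforms and Hecke operators for the Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a theory of newforms for vector valued cusp forms for the Weil representation of an arbitrary discriminant form. We prove a strong multiplicity one theorem for the Hecke operators of Bruinier and Stein, treat the operators at the primes dividing the level, and classify newforms by automorphic representations. The conductor of the standard $L$-function determines the discriminants for which a given system of eigenvalues occurs.
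\end{abstract}

\maketitle

\section{Introduction}

The theory of newforms tells us how far a modular form is determined by its Hecke eigenvalues. A scalar valued newform is determined up to a constant by almost all of them. It is an eigenform at the bad primes as well, and its level is the conductor of its $L$-function \cite{AL}, \cite{Li}.

Bruinier and Stein \cite{BS} constructed Hecke operators on vector valued modular forms for the Weil representation. They asked for a theory of newforms, and for a description of the map from newforms to automorphic representations. We provide both for cusp forms, with no restriction on the discriminant form or the weight.

Here is a more precise account. Let $A$ be a discriminant form of level $N$, and let $S_{k,A}$ be the space of cusp forms of weight $k$ for its Weil representation $\rho_A$. For the moment we take the signature of $A$ to be even. By \cite{BS}, Theorems 4.12 and 5.6, there are self-adjoint operators $T(m^2)^*$ on $S_{k,A}$ which are multiplicative in $m$. Those with $(m,N)=1$ commute, so they have a common eigenbasis. We determine their common eigenspaces.

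Forms for $H^\perp/H$ can be lifted to $A$ whenever $H\subset A$ is an isotropic subgroup. Let $S_{k,A}^{\new}$ be the orthogonal complement of all lifts with $H\neq 0$. The orthogonal group $\Orth(A)$ acts on this space and commutes with the Hecke operators, so one cannot expect the eigenspaces to be lines. Our first result is that there is no other source of multiplicity (Theorem \ref{thm:multone}):
\begin{quote}
\emph{Every common eigenspace of almost all $T(p^2)^*$ in $S_{k,A}^{\new}$ is a multiplicity free representation of $\Orth(A)$.}
\end{quote}
We call the non-zero vectors of the irreducible summands newforms. A newform is an eigenform modulo oldforms of all $T(m^2)^*$, also when $(m,N)>1$, and it generates an irreducible automorphic representation $\pi$. As $A$ runs through a Witt class, the summands which belong to $\pi$ correspond bijectively to the $\Sl_2(\hat\Z)$-types of $\pi$ (Theorem \ref{thm:newforms}). Any one form belonging to $\pi$ produces all others by means of isotropic lifts, descents, isometries and the $T(p^2)^*$ (Theorem \ref{thm:generate}). Examples \ref{ex:1} and \ref{ex:2} show that ``multiplicity free'' cannot be replaced by ``irreducible'', and that ``modulo oldforms'' cannot be omitted.

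Our second result says that the discriminant $d(A)=(-1)^{\sig(A)/2}|A|$ plays the part of the level. The eigenvalues of an eigenform in $S_{k,A}$ come from a scalar valued newform $F$ of weight $k$, and its standard $L$-function is that of $\Ad(F)\otimes\chi_{d(A)}$. Let $d\equiv 0,1\pmod 4$ be non-zero. We show in Theorem \ref{thm:conductor}:
\begin{quote}
\emph{The newform $F$ occurs in $S_{k,A}$ for some $A$ with $d(A)=d$ if and only if the conductor of $\Ad(F)\otimes\chi_d$ divides $d$.}
\end{quote}
On the eigenforms for which $|A|$ equals the conductor, all the operators $T(m^2)^*$ commute (Theorem \ref{thm:prim}).

The closest earlier multiplicity one theorem is due to Werner \cite{We}. It concerns integral weight and a larger family of Hecke operators, and it applies to $\rho_A$ when this representation is multiplicity free; see the account in \cite{St1}. Isotropic oldforms were studied in \cite{Br2}, \cite{We} and \cite{Mu}, and the adelic form of the Hecke operators in \cite{St2}. For $A$ of odd prime order one can use the isomorphism with scalar valued forms of \cite{BB}. Our proof of multiplicity one combines the theorem of Nebe, Rains and Sloane on invariants with Gelfand's trick and with results of Ramakrishnan and Waldspurger. For the conductor we use the Rankin--Selberg integrals of Shimura \cite{Sh1}, \cite{Sh2}, whose vector valued version is due to Metzler \cite{Me}.

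All this has a counterpart in odd signature, which we treat at the same time. There $F$ is the Shimura lift, of weight $2k-1$, and we prove that its level always divides $|A|/2$. For the discriminant forms of lattices of rank one, this and the theory of newforms are due to Skoruppa and Zagier \cite{SZ}, \cite{Sk1}. Their results show that our bound is attained.

\section{Discriminant forms and the Weil representation}

We fix notation; see \cite{Br1} and \cite{BS} for background. Let $A$ be a discriminant form with quadratic form $q$, bilinear form $(\cdot,\cdot)$ and level $N$. We write $A_p$ for its $p$-primary part and $A^-$ for $(A,-q)$. Its discriminant is
\[
d(A)=\begin{cases}(-1)^{\sig(A)/2}|A|,&\text{if $\sig(A)$ is even,}\\
(-1)^{(\sig(A)-1)/2}|A|/2,&\text{if $\sig(A)$ is odd.}\end{cases}
\]
This is an integer, congruent to $0$ or $1$ modulo $4$ in the first case. We let $\chi_d$ be the primitive character attached to $\Q(\sqrt d)$.

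We can write $A=L'/L$ with an even lattice $L$ which splits a unimodular hyperbolic plane. Call $x\in L'$ primitive if $(x,L)=\Z$. Using the hyperbolic plane one finds, for all $\lambda\in A$ and $n\in q(\lambda)+\Z$, a primitive $x\in\lambda+L$ with $q(x)=n$.

Let $\tilde\Gamma$ be the metaplectic cover of $\Sl_2(\Z)$, and let $T$, $S$, $U$ be the usual lifts of $\kzxz1101$, $\kzxz0{-1}10$, $\kzxz1011$. With $e(z)=e^{2\pi iz}$, the Weil representation on $\C[A]$ is given by
\[
\rho_A(T)\frake_\lambda=e(q(\lambda))\frake_\lambda,\qquad
\rho_A(S)\frake_\lambda=\frac{e(-\sig(A)/8)}{\sqrt{|A|}}\sum_{\mu\in A}e(-(\lambda,\mu))\frake_\mu .
\]
By \cite{BS}, Lemma 2.3,
\begin{equation}\label{eq:U}
\rho_A(U^j)\frake_\lambda=\frac1{|A|}\sum_{\mu,\nu\in A}e\big(-jq(\mu)+(\mu,\lambda-\nu)\big)\frake_\nu .
\end{equation}

\begin{lemma}\label{lem:U}
Let $H\subset A$ be isotropic of prime order $p$, and let $p\mid j$. Then $\rho_A(U^j)\frake_\lambda$ is a linear combination of the $\frake_\nu$ with $\nu\in\lambda+H^\perp$.
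\end{lemma}

\begin{proof}
In \eqref{eq:U} the value $jq(\mu)$ depends only on $\mu+H$.
\end{proof}

Let $G_p$ and $G$ be the metaplectic double covers of $\Sl_2$ over $\Q_p$ and over the finite adeles. Let $K_p$ and $K$ be the inverse images of $\Sl_2(\Z_p)$ and $\Sl_2(\hat\Z)$. Then $\tilde\Gamma$ is dense in $K$, and $\rho_A$ extends to $K$. A \emph{type} is an irreducible smooth representation of $K$. It is even or odd according as the kernel of the covering acts trivially or not.

For an isotropic subgroup $H\subset A$ the lift
\[
\up_H:\C[H^\perp/H]\longrightarrow\C[A],\qquad \frake_{\lambda+H}\mapsto\sum_{\mu\in\lambda+H}\frake_\mu,
\]
and its adjoint $\dn_H$ commute with $K$. So do the maps induced by isometries. We put
\[
\C[A]^{\new}=\bigcap_{H\neq0}\ker\dn_H=\bigotimes_p\C[A_p]^{\new}.
\]
Two discriminant forms $A$ and $B$ are Witt equivalent if $A^-\oplus B$ has an isotropic subgroup $C$ with $C=C^\perp$. For instance, $A$ is Witt equivalent to $H^\perp/H$.

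\begin{proposition}\label{prop:nrs}
(See \cite{NRS}, \cite{Sk2}, \cite{MS}.) If a discriminant form has a self-dual isotropic subgroup, then the invariants of its Weil representation are spanned by the vectors $\sum_{\lambda\in C}\frake_\lambda$, where $C$ runs through these subgroups. \hfill$\square$
\end{proposition}

\begin{lemma}\label{lem:hom}
If $A$ and $B$ are Witt equivalent, then $\Hom_K(\C[A],\C[B])$ is spanned by the maps $\up_J\circ h\circ\dn_H$, where $H\subset A$ and $J\subset B$ are isotropic and $h:H^\perp/H\to J^\perp/J$ is a bijective isometry.
\end{lemma}

\begin{proof}
This space is the space of invariants in $\C[A^-\oplus B]$. Let $C\subset A^-\oplus B$ be self-dual and isotropic, and put $H=C\cap A$ and $J=C\cap B$. The projection of $C$ to $A$ has orthogonal complement $C^\perp\cap A=H$, so it equals $H^\perp$. The same holds for $B$. Hence $C/(H\oplus J)$ is the graph of an isometry $h$, and the invariant attached to $C$ is $\up_J\circ h\circ\dn_H$.
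\end{proof}

Let $\calT(A)$ be the set of types occurring in $\C[A]^{\new}$. The following is a form of Howe duality. For related results over finite fields see \cite{MG}.

\begin{proposition}\label{prop:howe}
(i) As a representation of $K\times\Orth(A)$,
\[
\C[A]^{\new}=\bigoplus_{\sigma\in\calT(A)}\sigma\otimes\theta_A(\sigma),
\]
where the $\theta_A(\sigma)$ are irreducible and pairwise non-isomorphic.

(ii) Let $\calW$ be a Witt class and $\sigma$ a type with the parity of its signature. Up to isometry there is exactly one $A\in\calW$ with $\sigma\in\calT(A)$. For $B\in\calW$, the $\sigma$-isotypic part of $\C[B]$ is the sum of the images of $\sigma\otimes\theta_A(\sigma)$ under the maps $\up_J\circ h$ with $h:A\cong J^\perp/J$.
\end{proposition}

\begin{proof}
The maps of Lemma \ref{lem:hom} vanish on $\C[A]^{\new}$ if $H\ne0$, and their image is orthogonal to $\C[B]^{\new}$ if $J\neq0$. So $\Hom_K(\C[A]^{\new},\C[B]^{\new})$ is spanned by the isometries $A\cong B$. For $A=B$ this gives (i), by the double commutant theorem. It also gives the uniqueness in (ii). The last assertion follows from Lemma \ref{lem:hom} in the same way.

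For the existence take any $A_0\in\calW$. Then $\sigma\otimes\bar\rho_{A_0}$ factors through some $\Sl_2(\Z/n\Z)$. Let $Y_n$ be $(\Z/n\Z)^2$ with $q(a,b)=ab/n$. A partial Fourier transform identifies $\rho_{Y_n}$ with the permutation representation on $(\Z/n\Z)^2$. Hence $\rho_{Y_n\oplus Y_n}$ contains the regular representation, and $\sigma$ occurs in $\C[A_0\oplus Y_n\oplus Y_n]$. If $A\in\calW$ has minimal order such that $\sigma$ occurs in $\C[A]$, then $\sigma\in\calT(A)$.
\end{proof}

\section{Hecke operators and automorphic representations}\label{sect:3}

Let $k\in\frac12\Z$ be positive, with $2k\equiv\sig(A)\pmod2$. We write $f\in S_{k,A}$ as
\[
f=\sum_{\lambda\in A}f_\lambda\otimes\frake_\lambda,\qquad f_\lambda(\tau)=\sum_{n>0}c(\lambda,n)e(n\tau).
\]
Let $\alpha=\left(\kzxz{m^2}001,1\right)$. The rules $\frake_\lambda|\alpha=\frake_{m\lambda}$ and $\frake_\lambda|\gamma=\rho_A(\gamma)^{-1}\frake_\lambda$ for $\gamma\in\tilde\Gamma$ define an action of the double coset $\tilde\Gamma\alpha\tilde\Gamma$, and the operators of \cite{BS} are
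\[
f|T(m^2)^*=m^{k-2}\sum_{\delta\in\tilde\Gamma\bs\tilde\Gamma\alpha\tilde\Gamma}\ \sum_{\lambda\in A}(f_\lambda|_k\delta)\otimes(\frake_\lambda|\delta).
\]
Here $|_k$ is normalized so that positive scalars act trivially. These operators commute with $\Orth(A)$. Put $d=d(A)$. For $p\nmid2N$, the coefficients of $f|T(p^2)^*$ are
\begin{equation}\label{eq:coeff}
c(p\lambda,p^2n)+w_p(n)c(\lambda,n)+p^{2k-2}c(\lambda/p,n/p^2),
\end{equation}
where
\[
w_p(n)=\begin{cases}
\chi_d(p)p^{k-2}(p-1),&\text{if $\sig(A)$ is even and $p\mid n$,}\\
-\chi_d(p)p^{k-2},&\text{if $\sig(A)$ is even and $p\nmid n$,}\\
\left(\frac{dn}p\right)p^{k-3/2},&\text{if $\sig(A)$ is odd.}\end{cases}
\]
These are Proposition 4.3 and Theorem 4.10 of \cite{BS}, rewritten by quadratic reciprocity. By an \emph{eigenform} we mean a non-zero $f$ with $f|T(p^2)^*=\lambda_pf$ for almost all $p$.

Let $\calC_k$ be the space of scalar valued cusp forms of weight $k$ for all congruence subgroups. The action $\gamma\cdot F=F|_k\gamma^{-1}$ of the cover of $\Sl_2(\Q)$ extends to $G$, and $\calC_k$ is a direct sum of irreducible admissible representations $\pi=\bigotimes_p\pi_p$. For a $K$-stable subspace $\calU\subset\calC_k$ we put
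\[
S_{k,A}(\calU)=(\calU\otimes\C[A])^K,\qquad S^{\new}_{k,A}(\calU)=(\calU\otimes\C[A]^{\new})^K.
\]
For $\calU=\calC_k$ these are $S_{k,A}$ and $S_{k,A}^{\new}$. The forms orthogonal to $S_{k,A}^{\new}$ are called oldforms.

A \emph{packet} $\calP\subset\calC_k$ is the sum of all irreducible subrepresentations which are isomorphic to a given one at almost all primes. Let $m=p\nmid2N$. Then $\alpha/p$ is integral at all other primes, and through these it acts on $\C[A]$ by a multiple of the rule above. So $T(p^2)^*$ is a non-zero multiple of the standard spherical Hecke operator of $G_p$, acting on $\calC_k$. Consequently, the eigenforms are the non-zero elements of the spaces $S_{k,A}(\calP)$. Two of them lie in the same space if and only if almost all their eigenvalues agree.

We write $\bfm(r)=\kzxz r00{r^{-1}}$, $\bfu(t)=\kzxz1t01$ and $\bfu^-(t)=\kzxz10t1$. Unipotent subgroups lift uniquely to $G_p$, and we use the same symbols for the lifts. The next lemma is proved by Gelfand's trick. For the restriction from $\Gl_2(\Q_p)$ to $\Gl_2(\Z_p)$ see \cite{Ca}.

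\begin{lemma}\label{lem:gelfand}
Let $(\mathcal G,\mathcal K)$ be $(\Gl_2(\Q_p),\Sl_2(\Z_p))$ or $(G_p,K_p)$, where $p$ is any prime. Every irreducible admissible representation of $\mathcal G$ is multiplicity free under $\mathcal K$.
\end{lemma}

\begin{proof}
Consider the anti-involution $\iota:\kzxz abcd\mapsto\kzxz dbca$. On $\Sl_2$ it is inversion followed by conjugation with $\kzxz100{-1}$. So it lifts to $G_p$, and the lift fixes $\bfu(t)$, $\bfu^-(t)$ and the kernel of the covering.

We claim that $\iota(g)$ is $\mathcal K$-conjugate to $g$ if the matrix $\kzxz abcd$ of $g$ is not scalar. As $\iota$ preserves $\mathcal K$, we may replace $g$ by a $\mathcal K$-conjugate. This does not change the fractional ideal $(a-d,b,c)$. One of the numbers $c$, $-b$, $a-d-b+c$ generates this ideal, and each is the lower left entry of a conjugate. So we may assume that $c\neq0$ and $t=(d-a)/c\in\Z_p$. Then $\iota(g)=\bfu(t)g\bfu(-t)$. In $\Gl_2$ this is a direct computation. In $G_p$ it follows on writing $g$ as $\bfu(\frac{a-1}c)\bfu^-(c)\bfu(\frac{d-1}c)$ times an element of the kernel.

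Such $g$ are dense. Hence $\iota$ fixes every function in $C_c^\infty(\mathcal G)$ that is invariant under conjugation by $\mathcal K$, and these functions commute under convolution. Let $\pi$ be irreducible and admissible, and let $C$ be a compact open subgroup normalized by $\mathcal K$. The $C$-biinvariant functions map onto $\End(\pi^C)$. Averaging over $\mathcal K$, we see that $\End_{\mathcal K}(\pi^C)$ is commutative. The spaces $\pi^C$ exhaust $\pi$.
\end{proof}

\subsection{The case of even signature}

Let $F=\sum a_ne(n\tau)$ be a normalized scalar valued newform of weight $k$, of any level and character. Let $\calP_F$ be the span of its $\Gl_2^+(\Q)$-translates. It arises by restricting the automorphic forms generated by $F$ to $\Sl_2$. So it is a quotient, as a $G$-module, of the finite part of the automorphic representation of $F$, and it does not change when $F$ is twisted. The spaces $\calP_F$ span $\calC_k$. By \cite{Ra}, Theorem 4.1.2, two newforms whose adjoint lifts agree at almost all primes are twists of each other. Hence the packets are exactly the spaces $\calP_F$.

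We say that the eigenforms in $S_{k,A}(\calP_F)$ \emph{belong to $F$}. Their eigenvalues are
\[
\lambda_p=\chi_d(p)\big(|a_p|^2-p^{k-1}-p^{k-2}\big),
\]
and we attach to them the representation $\Pi=\Ad(F)\otimes\chi_d$ of $\Gl_3$, see \cite{GJ}. All $\pi_p$ and $\Pi_p$ are tempered, by the theorems of Deligne and Deligne--Serre.

\subsection{The case of odd signature}

We use the following facts from Waldspurger's description of the cuspidal spectrum \cite{Wa1}, \cite{Wa2}; see also \cite{GI}. The space $\calC_k$ is multiplicity free as a $G$-module. Distinct irreducible constituents of a packet have distinct central characters. A packet either consists of unary theta series, or it has a cuspidal Shimura lift to $\operatorname{PGL}_2$. In the second case all $\pi_p$ are tempered, by Deligne's theorem.

In that case \eqref{eq:coeff} is Shimura's formula (\cite{Sh1}, Theorem 1.7) twisted by $\chi_d$. So the eigenvalues on $S_{k,A}(\calP)$ are $\lambda_p=a_p$, where $F=\sum a_ne(n\tau)$ is a newform of weight $2k-1$ and trivial character which depends only on $\calP$ and $\chi_d$. We say that these eigenforms \emph{belong to $F$}, and we let $\Pi$ be the automorphic representation of $F$.

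\begin{proposition}\label{prop:packet}
For either parity of $2k$, every packet is multiplicity free under $K$.
\end{proposition}

\begin{proof}
In integral weight apply Lemma \ref{lem:gelfand} to the local components of $F$. In half-integral weight the lemma shows that each constituent is multiplicity free. Distinct constituents have no type in common, since the center of $G$ lies in $K$.
\end{proof}

\section{Newforms}

\begin{theorem}\label{thm:multone}
Let $A$ be any discriminant form and let $\calP\subset\calC_k$ be a packet. Then
\[
S_{k,A}^{\new}(\calP)\cong\bigoplus_{\substack{\sigma\in\calT(A)\\ \sigma^\vee\subset\calP}}\theta_A(\sigma).
\]
In particular, every common eigenspace of almost all $T(p^2)^*$ in $S_{k,A}^{\new}$ is a multiplicity free representation of $\Orth(A)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:howe}, the left hand side is the sum of the spaces $(\calP\otimes\sigma)^K\otimes\theta_A(\sigma)$, and the $\theta_A(\sigma)$ are irreducible and distinct. By Proposition \ref{prop:packet}, $\dim(\calP\otimes\sigma)^K\le1$.
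\end{proof}

\begin{definition}
A \emph{block} for $A$ is an irreducible $\Orth(A)$-submodule of some $S_{k,A}^{\new}(\calP)$. A \emph{newform} is a non-zero element of a block.
\end{definition}

Thus $S_{k,A}^{\new}$ is the orthogonal direct sum of its blocks, and a block is determined by almost all eigenvalues and its isomorphism class under $\Orth(A)$.

\begin{theorem}\label{thm:newforms}
(i) If $f$ is a newform, then for every $m\geq1$ there is a real number $\lambda_m$ such that $f|T(m^2)^*-\lambda_mf$ is an oldform. It depends only on the block of $f$ and is multiplicative in $m$.

(ii) The components of a newform span an irreducible $K$-module $\calU$ and generate an irreducible $G$-module $\pi$. Let $A$ run through the isometry classes in a Witt class $\calW$. Then this defines a bijection between the blocks and the pairs $(\pi,\calU)$ of an irreducible $G$-submodule $\pi\subset\calC_k$ and an irreducible $K$-submodule $\calU\subset\pi$.

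(iii) For $B\in\calW$, the space $S_{k,B}$ is the direct sum over these blocks $E$ of the spaces $\sum_{J,h}\up_J\, h(E)$.
\end{theorem}

\begin{proof}
The operator $T(m^2)^*$ preserves $S_{k,A}(\calP)$. Its composition with the orthogonal projection $\pr$ to $S_{k,A}^{\new}$ is self-adjoint on $S^{\new}_{k,A}(\calP)$ and commutes with $\Orth(A)$. By Theorem \ref{thm:multone} it acts on each block by a real scalar. Moreover, $\pr$ is the product of the commuting projections given by the spaces $\C[A_p]^{\new}$, and the factor at $p$ commutes with $T(m^2)^*$ if $p\nmid m$. So $\lambda_m$ is multiplicative because $T(m^2)^*$ is.

By Proposition \ref{prop:packet}, a type $\sigma^\vee\subset\calP$ lies in a single constituent $\pi$. The corresponding block is $(\pi\otimes\sigma)^K\otimes\theta_A(\sigma)$, and the components of any of its non-zero elements span $\sigma^\vee\subset\pi$. Now (ii) and (iii) follow from Proposition \ref{prop:howe}(ii), on decomposing $\calC_k$ into irreducibles and $\C[B]$ into isotypic parts.
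\end{proof}

The operators at the bad primes connect the blocks with the same $\pi$. To see this we compute some components of $f|T(p^2)^*$.

\begin{lemma}\label{lem:bad}
Let $H\subset A$ be isotropic of prime order $p$, and let $\mu\notin H^\perp$. For $f\in S_{k,A}$ we have
\[
\big(f|T(p^2)^*\big)_\mu=\sum_{n\in q(\mu)+\Z}c(p\mu,p^2n)e(n\tau).
\]
\end{lemma}

\begin{proof}
We use the coset representatives $\alpha U^{pj}$ with $j$ modulo $p$, and $S\alpha S^{-1}T^j$ with $j$ modulo $p^2$. The former do not contribute, by Lemma \ref{lem:U} and since $pA\subset H^\perp$. By \cite{BS}, Proposition 5.3, we have $\frake_\lambda|S\alpha S^{-1}=\sum_{p\nu=\lambda}\frake_\nu$. So the latter contribute
\[
p^{-2}\sum_{j\,(p^2)}e(-jq(\mu))f_{p\mu}\big((\tau+j)/p^2\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:generate}
Let $\pi\subset\calC_k$ be irreducible and $0\neq f\in S_{k,A}(\pi)$. For every $B$ in the Witt class of $A$, the space $S_{k,B}(\pi)$ is spanned by the images of $f$ under compositions of lifts, descents, isometries and operators $T(p^2)^*$.
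\end{theorem}

\begin{proof}
Let $E_B\subset S_{k,B}(\pi)$ be the span of these images. Let $\calU\subset\pi$ be the $K$-module spanned by the components of the forms in all $E_B$. A form in $S_{k,B}(\calU)$ is a $K$-map $\C[B]^\vee\to\calU$. By semisimplicity it factors through a finite sum of maps $\C[B_i]^\vee\to\calU$ given by forms in $E_{B_i}$. Lemma \ref{lem:hom} therefore gives $E_B=S_{k,B}(\calU)$, and we have to show that $\calU=\pi$.

The group $G$ is generated as a monoid by $K$ and lifts of the $\bfm(p)$. So it suffices to show that $g_\lambda(\tau/p^2)\in\calU$ for $g\in E_B$ and $\lambda\in B$. If $c(\lambda,n)$ are the coefficients of $g$, this function is the sum of the series
\begin{equation}\label{eq:piece}
\sum_{n\in t+\Z}c(\lambda,p^2n)e(n\tau),\qquad t\in\Q/\Z,\quad p^2t=q(\lambda).
\end{equation}
Write $B=L'/L$ and choose a primitive $x\in\lambda+L$ with $q(x/p)\in t+\Z$. Put $L_1=\{y\in L;\ (x,y)\in p\Z\}$. Then $H=L/L_1$ is isotropic of order $p$ in $L_1'/L_1$, and $H^\perp/H=B$. The class $\mu$ of $x/p\in L_1'$ is not in $H^\perp$. By Lemma \ref{lem:bad}, the series \eqref{eq:piece} is the $\mu$-component of $(\up_Hg)|T(p^2)^*$.
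\end{proof}

\begin{example}\label{ex:1}
Let $p\equiv1\pmod4$ be prime and $A=Y_p$. Then $S_{k,A}\cong S_k(\Sl_2(\Z))\oplus S_k(\Gamma_1(p))$. The group $\Orth(A)$ is dihedral, and its rotations act as diamond operators. Let $F$ be a newform of level $p$, character $\chi_p$ and weight $k\geq2$. Then $F$ and the newform attached to $F\otimes\chi_p$ are linearly independent. They lie in the $\chi_p$-eigenspace of the rotations in $S^{\new}_{k,A}(\calP_F)$, on which $\Orth(A)$ acts through an abelian quotient. So $S^{\new}_{k,A}(\calP_F)$ is reducible.
\end{example}

\begin{example}\label{ex:2}
Let $p$ be an odd prime and $A=\Z/p^2\Z$ with $q(\lambda)=\lambda^2/p^2$. All oldforms are supported on $H=pA$. Let $\Delta$ be the normalized cusp form of weight $12$ and level one. By Lemma \ref{lem:bad}, the component of $(\up_H\Delta)|T(p^2)^*$ at $1$ begins with $e(\tau/p^2)$. So $T(p^2)^*$ does not preserve the oldforms. Being self-adjoint, it does not preserve $S_{12,A}^{\new}$ either.
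\end{example}

\section{A local functional equation}\label{sect:5}

Let $\pi\subset\calC_k$ be irreducible and not generated by unary theta series. Write $A=L'/L$ and $V=L\otimes\Q$. We identify $\frake_\lambda$ with the characteristic function of $\lambda+L\otimes\hat\Z$ in the Weil representation of $G$ on $\bigotimes_p\calS(V_p)$. The additive characters $\psi_p$ are those with $\prod_p\psi_p(t)=e(t)$ for $t\in\Q$. Let
\[
f=\bigotimes_pf_p\in\bigotimes_p(\pi_p\otimes\C[A_p])^{K_p}=S_{k,A}(\pi)
\]
be a pure tensor, and let $\Pi$ be attached to it as in Section \ref{sect:3}. We view $f_p$ as a $\pi_p$-valued function on $V_p$. The action of $G_p$ on such functions factors through $\Sl_2(\Q_p)$. For $y\in V$ we put $f_y=f_{y+L}$ and $c(y,n)=c(y+L,n)$ if $y\in L'$, and we put both equal to $0$ otherwise.

Fix a primitive $x\in L'$ with $n=q(x)>0$, and assume that $c(rx,r^2n)\neq0$ for some $r>0$. The $n$-th Fourier coefficient is then a non-zero Whittaker functional on $\pi$. By local uniqueness it is a product of functionals $W_p$ on $\pi_p$ with $W_p(\bfu(t)\xi)=\psi_p(-nt)W_p(\xi)$. For $j\in\Z$ and $y\in V_p$ put
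\[
c_p(j,y)=p^{j(1+\dim V/2)}\,W_p\big((\bfm(p^j)f_p)(y)\big).
\]
For $r\in\Q_{>0}$, the element $\bfm(r)$ takes the function $f_y(\tau)$ to $r^{-k-\dim V/2}f_{ry}(\tau/r^2)$. Since $f_p$ is $K_p$-invariant, it follows that
\begin{equation}\label{eq:factor}
c(ry,r^2n)=r^{k-1}\prod_pc_p(\ord_pr,y),\qquad y\in V.
\end{equation}

Let $M=L\cap x^\perp$, let $l$ be its rank, and put $B=M'/M$. Then $|B|=2n|A|$ and $\sig(B)=\sig(A)-1$. Below, $\beta$ always denotes an isotropic element of $B$ or $B_p$. With $X=p^{-s}$ we put
\[
D_\beta(s)=\sum_{r\in\Q_{>0}}c(rx+\beta,r^2n)\,r^{1-k-s},\qquad
D_{\beta,p}(s)=\sum_{j\in\Z}c_p(j,x+p^{-j}\beta)X^j .
\]
The coefficients of $D_{\beta,p}$ vanish for $j\ll0$. For $j\gg0$ they equal $(zp)^jW_p(g^jf_p(\beta))$, where $g$ is a lift of $\bfm(p)$ and $|z|=1$. Since $\pi_p$ is tempered, the asymptotic expansion of Whittaker functions shows that $D_{\beta,p}$ is a rational function of $X$ whose poles in $\C^\times$ satisfy $|X|\geq1$. The same is true for $L_p(s,\Pi)$.

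We also need the series
\[
\phi_\beta(s)=\sum_{c\geq1}g_\beta(c)c^{-s-1/2},\qquad
g_\beta(c)=c^{-l/2}\sum_{u\,(c)^*}\ \sum_{y\in M/cM}e\big(uq(\beta+y)/c\big).
\]
It has an Euler product. The factor $\phi_{\beta,p}$ depends only on the $p$-component of $\beta$, and does not change when this is multiplied by a unit. Put
\[
\big(Z(s),Z^*(s)\big)=\begin{cases}
\big(\zeta(2s),\,\zeta(2s-1)\big),&\text{if $\sig(A)$ is even,}\\
\big(L(s+\frac12,\chi_{d(B)}),\,L(s-\frac12,\chi_{d(B)})\big),&\text{if $\sig(A)$ is odd.}
\end{cases}
\]
For a prime $p$ we write
\[
a=\ord_p\cond(\Pi),\qquad b=\ord_pd(B),\qquad\delta=\ord_pd(A).
\]
We put $\nu=\ord_p\cond(\chi_{d(B)})\le b$ if $\sig(A)$ is odd, and $\nu=0$ otherwise. For a rational function of $X$, we let $\deg$ be its pole order at $\infty$ and $\ord$ its vanishing order at $0$.

\begin{lemma}\label{lem:phi}
The function $\phi_{\beta,p}$ is rational in $X$, and its poles in $\C$ satisfy $|X|=p^{-1/2}$. If $b=0$, then $\phi_{0,p}=Z_p^*/Z_p$. If $b\geq1$, then $\deg\phi_{\beta,p}\leq b-\max(1,\nu)$.
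\end{lemma}

\begin{proof}
Write $\phi_{\beta,p}=\sum_{j\geq0}t_j(p^{1/2}X)^j$ with $t_j=p^{-j}g_\beta(p^j)$. If $t_{j+2}=t_j$ for all $j\geq j_0$, then the poles are as stated and the degree is at most $j_0-1$. Weil's formula for the Fourier transform of a quadratic character \cite{Wei} gives, for $j\geq1$,
\[
t_j=|B_p|^{-1/2}\int_{\Z_p^\times}\gamma(up^{-j}q)\sum_{\mu\in B_p}\psi_p\big((\beta,\mu)-u^{-1}p^jq(\mu)\big)\,du .
\]
Here $\Z_p$ has volume $1$, and $\gamma(tq)$ is the Weil index of $tq$ on $M\otimes\Q_p$, which depends only on the square class of $t$. Let $p^w$ be the level of $B_p$. The inner sum depends only on $u^{-1}p^j$ modulo $p^w$. So we may take $j_0=\max(1,w)$.

We have $w\leq b$ unless $p=2$, $l$ is odd and $B_2$ is cyclic. Indeed, $p^w$ is the exponent of $B_p$ for odd $p$. For $p=2$ it divides twice the exponent, and the minimal number of generators of $B_2$ is congruent to $l$ modulo $2$.

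Let $l$ be even. Then $\gamma(tq)=\gamma(q)(t,d(B))_p$. If $b=0$, we get $t_j=\chi_{d(B)}(p)^j(1-1/p)$, which gives the formula. If $\nu\geq1$, the integral vanishes for $j>w-\nu$, so the degree is at most $\max(0,w-\nu)\leq b-\nu$.

It remains to treat odd $l$ when $b=0$, or when $p=2$ and $B_2$ is cyclic. Then $M\otimes\Z_p$ is the sum of an even unimodular lattice of even rank and a lattice $\Z_pz$ with $\ord_pq(z)=b$. We may take $\beta\in\Q_pz$. The first summand contributes a sign $(\pm1)^j$, and the sum over $u$ is a Ramanujan sum. Hence
\[
t_j=(\pm1)^jp^{j/2}(v_j-v_{j-1}/p),\qquad j\geq1,
\]
where $v_j$ is the proportion of $y\in\beta+\Z_pz$ with $\ord_pq(y)\geq j$. If $\beta\notin\Z_pz$, then $v_j=0$ for $j\geq b-1$. Otherwise $v_j=p^{-\lceil(j-b)/2\rceil}$ for $j\geq b-1$. So we may take $j_0=\max(1,b)$. For $b=0$ we obtain $\phi_{0,p}=(1-X^2)/(1-pX^2)$.
\end{proof}

We write $\doteq$ for equality up to a non-zero factor independent of $s$.

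\begin{proposition}\label{prop:fe}
For every prime $p$ we have
\begin{equation}\label{eq:fe}
X^\nu\,\frac{Z_p(1-s)}{Z_p^*(s)}\sum_{\beta\in B_p}\phi_{\beta,p}(s)\frac{D_{\beta,p}(1-s)}{L_p(1-s,\Pi)}
\doteq X^{a+b-\delta}\,\frac{D_{0,p}(s)}{L_p(s,\Pi)} .
\end{equation}
If $b=0$, then $P(s)=Z_p(s)D_{0,p}(s)/L_p(s,\Pi)$ is a Laurent polynomial in $X$, and
\begin{equation}\label{eq:P}
P(1-s)\doteq X^{a-\delta}P(s),\qquad \ord P+\deg P=\delta-a.
\end{equation}
\end{proposition}

\begin{proof}
Let $\epsilon\in\{0,1\}$ be congruent to $k-\sig(A)/2$ modulo $2$, so that $f_{-y}=(-1)^\epsilon f_y$. Put $\kappa=k-\frac12-\epsilon$ and $v=\Im(\tau)$. We lift $f$ to the lattice $(L\cap\Q x)\oplus M$ and pair it with the theta series of weight $\frac12+\epsilon$ of the first summand. The resulting function
\[
h(\tau)=v^{1/2+\epsilon}\sum_{r\in\Q}\sum_{\mu\in B}r^\epsilon f_{rx+\mu}(\tau)\,\overline{e(r^2n\tau)}\,\frake_\mu
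\]
decays rapidly and transforms with weight $\kappa$ and representation $\rho_B$. We have $2\kappa\equiv\sig(B)\pmod4$. Consider the Eisenstein series
\[
E_\beta(\tau,s)=\sum_{\gamma\in\langle T\rangle\bs\tilde\Gamma}\big(v^{s/2+1/4-\kappa/2}\frake_\beta\big)\big|_{\kappa,B}\gamma .
\]
Their functional equation is read off from the constant term \cite{He}. The constant term of $E_0$ is computed with Shintani's formula for $\rho_B$; see \cite{BK}, Section 3. This gives
\[
E_0(\tau,s)\doteq\frac{2^{-s}\,\Gamma(s-\frac12)}{\Gamma(\frac{s+k-\epsilon}2)\Gamma(\frac{s+1-k+\epsilon}2)}\sum_\beta\phi_\beta(s)E_\beta(\tau,1-s).
\]
By unfolding, the Petersson product of $h$ with $E_\beta(\tau,\bar s)$ is a fixed multiple of
\[
(4\pi n)^{-s/2}\,\Gamma\big(\tfrac{s+k-1+\epsilon}2\big)\big(D_\beta(s)+D_{-\beta}(s)\big).
\]
Put $\vartheta=\frac\pi2(s+1-k+\epsilon)$. The duplication and reflection formulas now yield
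\begin{equation}\label{eq:global}
\sum_\beta\phi_\beta(s)D_\beta(1-s)\doteq(8\pi n)^{-s}\Omega(s)D_0(s),\qquad
\Omega(s)=\frac{\Gamma(s+k-1)}{\Gamma(k-s)\Gamma(s-\frac12)\sin\vartheta}.
\end{equation}

Both sides factor. Indeed, let $\omega(\beta)=\prod_p\omega_p(\beta_p)$ be weights which are invariant under multiplication by units. Then \eqref{eq:factor}, applied to $y=x+\beta/r$, gives
\[
\sum_{\beta\in B}\omega(\beta)D_\beta(s)=\prod_p\sum_{\beta\in B_p}\omega_p(\beta)D_{\beta,p}(s).
\]
Let $\Sigma$ be a large finite set of primes containing the given one. For $p\notin\Sigma$ we have $B_p=0$ and $\phi_{0,p}=Z_p^*/Z_p$, and the recursion coming from \eqref{eq:coeff} gives $D_{0,p}(s)=L_p(s,\Pi)/Z_p(s)$. So \eqref{eq:global} reads
\begin{equation}\label{eq:global2}
\frac{Z^{*\Sigma}(s)}{Z^\Sigma(1-s)}\cdot\frac{L^\Sigma(1-s,\Pi)}{L^\Sigma(s,\Pi)}
\prod_{p\in\Sigma}\frac{\sum_\beta\phi_{\beta,p}(s)D_{\beta,p}(1-s)}{D_{0,p}(s)}\doteq(8\pi n)^{-s}\Omega(s),
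\end{equation}
where the superscript $\Sigma$ means that the factors in $\Sigma$ are omitted.

The functional equations of $Z^*$ and of $L(s,\Pi)$ have the form
\[
Z(1-s)\doteq\Big(\prod_pp^{\nu s}\Big)\Omega_1(s)Z^*(s),\qquad
L(1-s,\Pi)\doteq\cond(\Pi)^s\,\Omega_2(s)L(s,\Pi).
\]
Put $\Gamma_\C(s)=(2\pi)^{-s}\Gamma(s)$. In even signature we have $\chi_{d(A)}(-1)=(-1)^{k-\epsilon}$, and by \cite{GJ}
\[
\Omega_1=\Gamma_\C(2s-1)\sin\vartheta\cos\vartheta,\qquad
\Omega_2=\frac{\Gamma_\C(s+k-1)}{\Gamma_\C(k-s)}\,\Gamma_\C(s)\cos\vartheta .
\]
So $\Omega_2/\Omega_1\doteq(8\pi)^{-s}\Omega$. In odd signature we have $\chi_{d(B)}(-1)=(-1)^\kappa$, and
\[
\Omega_1=\Gamma_\C(s-\tfrac12)\sin\vartheta,\qquad
\Omega_2=\frac{\Gamma_\C(s+k-1)}{\Gamma_\C(k-s)} .
\]
So $\Omega_2/\Omega_1\doteq(2\pi)^{-s}\Omega$. The quotient $|d(B)/d(A)|$ equals $n$ in the first case and $4n$ in the second. Therefore \eqref{eq:global2} says that the product over $p\in\Sigma$ of the quotients of the two sides of \eqref{eq:fe} is a non-zero constant. The functions $p^{-s}$ are algebraically independent, so each quotient is constant.

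If $b=0$, then $\nu=0$ and $B_p$ has no isotropic element other than $0$. By Lemma \ref{lem:phi}, \eqref{eq:fe} becomes the first identity in \eqref{eq:P}. The poles in $\C^\times$ of its right hand side satisfy $|X|\geq1$, and those of its left hand side $|X|\leq1/p$. So there are none. Comparing degrees gives the second identity.
\end{proof}

\section{The conductor of an eigenform}

We begin by constructing eigenforms of small discriminant in even signature. The method of looking for a vector whose zeta integral is the $L$-factor is that of \cite{JPSS}.

\begin{proposition}\label{prop:exist}
Let $F$ be a newform of integral weight $k$, let $d\equiv0,1\pmod4$ be non-zero, and put $\Pi=\Ad(F)\otimes\chi_d$. Then $|d|/\cond(\Pi)$ is the square of a rational number. If it is an integer, then $S_{k,A}(\calP_F)\neq0$ for some $A$ of even signature with $d(A)=d$.
\end{proposition}

\begin{proof}
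Put $m=|d|/4$ if $d$ is even, and $m=|d|$ otherwise. Let $V$ have an orthogonal basis $x,z$ with $q(x)=n=1/(4m)$ and $q(z)=-\sgn(d)$. Let $L=2m\Z x\oplus\Z z$ and $A=L'/L$. Then $x$ is primitive and $d(A)\in\{d,4d\}$. Moreover $M=\Z z$, so that $b=0$ for all $p$.

If $\Ad(F)$ is unramified at $2$, then some twist of $F$ has odd level, and we replace $F$ by it. Choose an irreducible $\pi\subset\calP_F$ such that the projection of $F(\tau/|d|)$ to $\pi$ has a non-zero coefficient of index $1/|d|$. Since $n|d|$ is a square, the $n$-th coefficient does not vanish on $\pi$, and the functionals $W_p$ are defined. Put
\[
E=\pi_p\otimes\calS(\Q_px),\qquad \calV_p=(E\otimes\C[B_p])^{K_p}\subset\pi_p\otimes\calS(V_p).
\]
For $f_p\in\calV_p$ we define $D(f_p)=\sum_jc_p(j,x)X^j$ as in Section \ref{sect:5}, and we put $P(f_p)=Z_p(s)D(f_p)/L_p(s,\Pi)$.

\emph{Step 1. The functions $D(f_p)$ have no common zero with $\Re(s)\geq\frac12$.}
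Let $t\in G_p$ lie over $\bfm(r)$. It acts on $\calS(\Q_pz)$ by $\varphi(y)\mapsto\eta(t)\varphi(ry)$, where $\eta$ is a character with $|\eta(t)|=|r|^{1/2}$. For $\xi\in E$ put
\[
\Lambda(\xi)=\int_{\Q_p^\times}W_p\big((t\xi)(x)\big)\,\eta(t)|r|^{s-2}\,d^\times r ,
\]
where $\Z_p^\times$ has volume $1$. This converges for $\Re(s)>0$. Taking $\xi$ supported near $x$ shows that $\Lambda\neq0$. The functional $\Lambda$ is invariant under $\bfu(\Q_p)$, and
\begin{equation}\label{eq:Lambda}
\Lambda(t\xi)=\overline{\eta(t)}\,|r|^{1-s}\Lambda(\xi).
\end{equation}
If $f_p=\sum_\mu\xi_\mu\otimes\frake_\mu\in\calV_p$, then $\Lambda(\xi_0)=D(f_p)$. For $\mu\neq0$ we have $\Lambda(\xi_\mu)=0$, since $q(\mu)\ne0$.

By Frobenius reciprocity, $\Lambda$ defines a non-zero map from $E$ to the principal series $I(s)$ of $G_p$ with the transformation law \eqref{eq:Lambda}. We recall its structure for $\Re(s)\geq\frac12$ from \cite{Ge}, \cite{Wa1}. It is irreducible unless $X=\pm1/p$. At these two points its unique irreducible submodule is the even Weil representation of the line $(\Q_pz,-uq)$. Here $u$ is $1$ or a unit defining the unramified quadratic extension, and we take $u\in\{1,5\}$ if $p=2$. Both submodules contain the dual of $\C[B_p]$. The restriction of $I(s)$ to $K_p$ does not depend on $s$. So in all cases the image of $E$ contains this dual.

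Hence some $f_p\in\calV_p$ has non-zero image in $(I(s)\otimes\C[B_p])^{K_p}$. By the Iwasawa decomposition the value of this image at $1$ is non-zero. This value is $D(f_p)\frake_0$.

\emph{Step 2. There is an $f_p\in\calV_p$ with $P(f_p)=X^{(\delta-a)/2}$.}
Let $D(f_p)\neq0$. By Step 1 we can complete $f_p$ to a pure tensor all of whose local series are non-zero. This is a modular form for a lattice $2mr\Z x\oplus\Z z$, for which $x/r$ is primitive. Passing from $x$ to $x/r$ multiplies $P$ by $X^{\ord_pr}$, up to a constant, and increases $\delta$ by $2\ord_pr$. So by Proposition \ref{prop:fe}, $P(f_p)$ is a Laurent polynomial satisfying \eqref{eq:P} with $\delta=\ord_p(4m)$. In particular, there is a non-zero $P_0=P(f_p)$ of maximal order.

Let $g$ run through the elements
\[
\bfm(p)^{-1},\qquad\bfu(i/p)\quad(0<i<p),\qquad\bfu(i)\bfm(p)\quad(0\leq i<p^2),
\]
which represent the cosets $g\Sl_2(\Z_p)$ in the double coset of $\bfm(p)$. For $f_p\in\calV_p$, apply the orthogonal projection $\calS(\Q_pz)\to\C[B_p]$ to $\sum_ggf_p$. We obtain an $f_p'\in\calV_p$, and \eqref{eq:Lambda} gives
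\[
D(f_p')=\sum_g\Lambda(g\xi_0)\langle g\frake_0,\frake_0\rangle=R\cdot D(f_p),\qquad R=r_{-1}X^{-1}+r_0+r_1X .
\]
Here $R$ does not depend on $f_p$. We have $r_{-1}\neq0$, because the last $p^2$ elements give equal non-zero terms. Subtracting multiples of the $R^iP_0$ raises the order of any given $P(f_p)$ until it exceeds that of $P_0$. So every $P(f_p)$ lies in $\C[R]P_0$.

By Step 1, $P_0$ has no zero with $0<|X|\leq p^{-1/2}$. By \eqref{eq:P} it has no zero in $\C^\times$. So it is a monomial, of degree $(\delta-a)/2$. In particular $\delta-a$ is even, which proves the first assertion.

\emph{Step 3. If $a\leq\delta$, then the vector $f_p$ of Step 2 lies in $\pi_p\otimes\C[A_p]$.}
We have $c_p(j,x)=0$ for $j<0$. Since $S$ acts by the Fourier transform, a $K_p$-invariant function supported on a lattice is periodic under the dual lattice. So it suffices to show that $f_p$ is supported on $L'\otimes\Z_p$. Suppose that it is supported on $\Z_px'+\frac12\Z_pz$, where $x'=p^{-i}x$ and $i\geq1$. Put $m'=p^{2i}m$. Then $f_p$ is periodic under $2m'\Z_px'$.

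The group $\bfu(\Z_p)$ acts on $\xi=f_p(x')$ by the character $\psi_p(-q(x')\,\cdot)$. For $u=1+2m'j$ with $j\in\Z_p$, we have
\[
f_p(ux')=\xi,\qquad q(ux')=q(x')+j+m'j^2 .
\]
By Hensel's lemma these norms exhaust $q(x')+\Z_p$. Since $c_p(-i,x)=0$, the vector $\xi$ is killed by $W_p\circ\bfm(up^{-i})$, which spans the space of Whittaker functionals of index $q(ux')$. So $\xi$ is killed by all eigenfunctionals of $\bfu(\Q_p)$. In a smooth representation this forces $\xi=0$. By $K_p$-invariance, $f_p(ux')=0$ for all units $u$.

If $p=2$, we also use the invariance under $U^2$. By \eqref{eq:U} this element exchanges the two basis vectors of $\C[B_2]$. By Lemma \ref{lem:U} it preserves the parity of the coefficient of $x'$. Hence $f_2(ux'+z/2)=0$ for all units $u$. Thus for every $p$ we can replace $i$ by $i-1$, and Step 3 follows by induction.

Now assume that $\cond(\Pi)$ divides $d$. Then $(\pi_p\otimes\C[A_p])^{K_p}\neq0$ for all $p$, and we are done if $d$ is even. If $d$ is odd, then $F$ has odd level, so $F(\tau/|d|)$ and its projection to $\pi$ are fixed by $K_2$. We may therefore replace $A$ by its odd part, which has discriminant $d$.
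\end{proof}

\begin{theorem}\label{thm:conductor}
Let $A$ be any discriminant form. If an eigenform in $S_{k,A}$ belongs to a newform $F$, then $\cond(\Pi)$ divides $d(A)$. More precisely, the following hold.

(i) Let $F$ be a newform of integral weight $k$, and let $d\equiv0,1\pmod4$ be non-zero. There exist an $A$ of even signature with $d(A)=d$ and an eigenform in $S_{k,A}$ belonging to $F$ if and only if $\cond(\Ad(F)\otimes\chi_d)$ divides $d$.

(ii) Let $F$ be a newform of even weight $2k-1$ and trivial character, and let $m\geq1$. There exist an $A$ of odd signature with $|A|=2m$ and an eigenform in $S_{k,A}$ belonging to $F$ if and only if the level of $F$ divides $m$.
\end{theorem}

\begin{proof}
For the first assertion we may assume that the eigenform $f$ is a pure tensor in some $S_{k,A}(\pi)$. Fix a prime $p$. Among the pairs with $c(\lambda,n)\neq0$ choose one for which $\ord_pn$ is minimal, and choose a primitive $x\in\lambda+L$ with $q(x)=n$. In the notation of Section \ref{sect:5} we have to show that $a\leq\delta$.

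By \eqref{eq:factor}, $c_{p'}(0,x)\neq0$ for all primes $p'$. Let $j<0$ and $y\in V_p$. Apply \eqref{eq:factor} to $r=p^j$ and a rational vector which is close to $y$ at $p$ and lies in $x+L\otimes\Z_{p'}$ for all $p'\neq p$. The minimality of $\ord_pn$ gives $c_p(j,y)=0$. Hence all $D_{\beta,p}$ are power series in $X$, and $\ord D_{0,p}=0$.

If $b=0$, then \eqref{eq:P} gives $\delta-a=\deg P\geq0$. Let $b\geq1$. The left hand side of \eqref{eq:fe} has no finite pole with $|X|\geq1$. So $D_{0,p}(s)/L_p(s,\Pi)$ is a non-zero polynomial, and the right hand side has degree at least $a+b-\delta$. On the left hand side, the functions $D_{\beta,p}(1-s)/L_p(1-s,\Pi)$ have degree at most $0$. The factor in front of the sum has degree $\max(1,\nu)$ in odd signature, and degree $2$ in even signature. Lemma \ref{lem:phi} now gives
\[
a+b-\delta\leq\begin{cases}b,&\text{if $\sig(A)$ is odd,}\\ b+1,&\text{if $\sig(A)$ is even.}\end{cases}
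\]
In the second case $a-\delta$ is even by Proposition \ref{prop:exist}. So $a\leq\delta$ in both cases.

The converse in (i) is Proposition \ref{prop:exist}. The converse in (ii) is a theorem of Skoruppa and Zagier. If the level of $F$ divides $m$, there is a non-zero Jacobi cusp form of weight $k+\frac12$ and index $m$ with the eigenvalues of $F$ at all $p\nmid m$. It is holomorphic if the root number of $F$ is $-1$ \cite{SZ}, and skew-holomorphic otherwise \cite{Sk1}. By \cite{BS}, Remark 4.11, it defines an eigenform belonging to $F$ for a cyclic $A$ of order $2m$.
\end{proof}

\begin{remark}
If $F$ has level one, then $\Ad(F)\otimes\chi$ has conductor $\cond(\chi)^3$. For quadratic characters of prime power conductor this gives $p^3$, $64$ and $512$. These are the orders of the fundamental discriminant forms with non-trivial character in \cite{MS}. So in these cases the bound is also attained by the product of $F$ with an invariant of the Weil representation.
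\end{remark}

Finally we return to the full Hecke algebra. Let $S_{k,A}^{\prim}$ be the span of the eigenforms which belong to some $F$ and for which $d(A)/\cond(\Pi)$ is square-free. In even signature this means that $|A|=\cond(\Pi)$.

\begin{theorem}\label{thm:prim}
The space $S_{k,A}^{\prim}$ is a sum of blocks and is stable under $T(m^2)^*$ for all $m\geq1$. These operators commute on it, and every newform in it is an eigenvector of all of them. For every $F$ as in Theorem \ref{thm:conductor}, some $S_{k,A}^{\prim}$ contains a newform belonging to $F$.
\end{theorem}

\begin{proof}
Let $S_{k,A}(\calP)\subset S_{k,A}^{\prim}$, and let $H\neq0$ be isotropic. Then $d(H^\perp/H)=d(A)/|H|^2$ is not divisible by $\cond(\Pi)$. So $S_{k,H^\perp/H}(\calP)=0$ by Theorem \ref{thm:conductor}, and $\dn_H$ vanishes on $S_{k,A}(\calP)$. Thus $S_{k,A}(\calP)=S_{k,A}^{\new}(\calP)$. This space is stable under all $T(m^2)^*$, and Theorem \ref{thm:newforms}(i) shows that they act on each block by scalars.

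For the last assertion apply Theorem \ref{thm:conductor} with $m$ the level of $F$, or with $d=\cond(\Ad(F))$, which is a square by Proposition \ref{prop:exist}.
\end{proof}

\end{document}
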